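\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\xo}{x^{(1)}}
\newcommand{\rmean}{\rho_{\mathrm{mean}}}
\newcommand{\Psc}{\Phi_{\mathrm{score}}}
\newcommand{\Pde}{\Phi_{\mathrm{dens}}}
\newcommand{\Pfu}{\Phi_{\mathrm{full}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{The Price of an Unknown Normalization\\ in Goodness-of-Fit Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

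\begin{document}
\maketitle

\begin{abstract}
Tests based on the kernel Stein discrepancy (KSD) use the null distribution only through its score at the observations, so they need neither its normalizing constant nor samples from it. We determine what this restriction costs. Consider smooth, strongly log-concave nulls on $\R^d$, $d\ge5$, and alternatives subject only to moment conditions. We prove that the minimax separation of score-based tests for detecting an error in \emph{one coordinate of the mean} is $\delta=\sqrt d\,n^{-2/d}$, up to constants that depend on neither $n$ nor $d$. For a fully known null it is $n^{-1/2}$. The lower bound covers every kernel, regularizer, slicing scheme and learned critic, and it shows that an error of order $\sqrt d$ in one coordinate can go undetected with $2^d$ observations. An explicit KSD test attains the rate $\delta$ with finite-sample level. It detects every Wasserstein deviation of that order, and even full knowledge of the null gives no better rate in that metric. If the unnormalized density is also evaluated at the observations, the separation for the mean in large dimension is $\min\{\delta,\delta^2\}$. Finally, the obstruction persists for regular data: score-based tests can have trivial power against a unit error in the mean with $\exp(d^{1/3}/\log d)$ exactly Gaussian observations.
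\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_n$ be independent draws from an unknown distribution $P$ on $\R^d$. We consider the problem of testing
$$H_0:P=P_V\quad\text{vs.}\quad H_1:P\ne P_V,\qquad P_V(dx)=Z_V^{-1}e^{-V(x)}\,dx .$$
In Bayesian computation and energy-based modelling one can evaluate $V$ but not $Z_V$, and sampling from $P_V$ is often the very task whose success is being checked. Stein's method avoids both difficulties \citep{GM15,GM17,CSG16,LLJ16}; see \citet{LMO26} for a survey. For a smooth positive definite kernel $k$, the Stein kernel
\begin{equation}\label{eq:stein}
K_V(x,y)=\nabla V(x)\cdot\nabla V(y)\,k(x,y)-\nabla V(y)\cdot\nabla_xk(x,y)-\nabla V(x)\cdot\nabla_yk(x,y)+\operatorname{Tr}\nabla_x\nabla_yk(x,y)
\end{equation}
has mean zero in each argument under $P_V$. The KSD test rejects for large values of
\begin{equation}\label{eq:U}
U_n(K_V):=\frac1{n(n-1)}\sum_{i\ne j}K_V(X_i,X_j).
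\end{equation}
It depends on the null only through the scores $-\nabla V(X_1),\dots,-\nabla V(X_n)$.

\citet{HSB26} asked whether such tests can be statistically optimal. They showed that a spectrally regularized KSD test attains the minimax $\chi^2$-separation over alternatives whose density ratio satisfies a source condition, for a range of smoothness levels. In their analysis the null is fixed, and the alternatives are defined through the Stein kernel itself. This leaves a more basic question open.
\begin{quote}
\emph{How much power is lost by seeing the null only through its score, or its unnormalized density, at the data?}
\end{quote}
The question concerns a large family of procedures.

\begin{example}[Tests that use the score]
Besides \eqref{eq:U} with a wild bootstrap threshold, this class contains the regularized test of \citet{HSB26}, the aggregated test of \citet{SGG22} with wild bootstrap, the linear-time and Nystr\"om tests of \citet{J17} and \citet{KSS26}, the sliced tests of \citet{GLH21}, and the learned critics of \citet{G20}. The last two were designed for high dimension.
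\end{example}

\begin{example}[Tests that use the unnormalized density]
Self-normalized importance weights and the gradient-free KSD \citep{FO23} use the values $V(X_i)$.
\end{example}

Several weaknesses of particular Stein discrepancies are known. Light-tailed kernels can be fooled by widely separated points \citep{GM17}. KSD is insensitive to the weights of well-separated modes \citep{WK20,LDG23}. Known bounds on the Wasserstein distance in terms of KSD deteriorate with $d$ \citep{KBGM22}. These results concern specific statistics or multimodal nulls, so they leave room for a better statistic. The lower bounds of \citet{CKS26} and \citet{Go26} concern the estimation of the value of a given KSD. We know of no earlier minimax result that separates score-based tests as a class from tests that know the null. We obtain one, with matching upper bounds, for nulls with a single well-conditioned mode.

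\subsection{Minimax framework}\label{sec:frame}
If the null is fixed, a test can have it built in, and restricting access to it means nothing. We therefore ask for one procedure that works over a class of nulls. Let
\begin{align*}
\V&:=\big\{V\in C^\infty(\R^d):\ \tfrac12I\preceq\nabla^2V\preceq2I,\ \ V(0)=0,\ \ |\nabla V(0)|\le\sqrt d\big\},\\
\M&:=\big\{P:\ \E_Pe^{|X|^2/16}\le e^{2d},\ \ \Var_P(X^{(1)})\le2\big\},
\end{align*}
where $\xo$ is the first coordinate of $x$. The condition $V(0)=0$ fixes the additive constant in $V$, and $Z_V$ remains unknown. The class $\M$ contains every $P_V$ with $V\in\V$ (Lemma~\ref{lem:basic}). Its members need not have densities.

A \emph{test} is a family $\phi=(\phi_V)_{V\in\V}$ of Borel maps $\phi_V:(\R^d)^n\to[0,1]$, giving the probability of rejection. It has level $\alpha$ if $\E_{P_V^n}\phi_V\le\alpha$ for all $V\in\V$. We compare three classes $\Psc\subset\Pde\subset\Pfu$:
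\begin{itemize}
\item $\phi\in\Psc$ if $\phi_V(x)=T\big((x_i,\nabla V(x_i))_{i\le n}\big)$ for a Borel map $T$ not depending on $V$;
\item $\phi\in\Pde$ if $\phi_V(x)=T\big((x_i,V(x_i),\nabla V(x_i))_{i\le n}\big)$ for such a map;
\item $\Pfu$ consists of all tests.
\end{itemize}
No computational restriction is imposed. Separation is measured either by the $1$-Wasserstein distance $W_1$ or by the much weaker
$$\rmean(P,Q):=|m(P)-m(Q)|\le W_1(P,Q),\qquad m(P):=\E_PX^{(1)}.$$
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The \emph{minimax separation} $\Delta^*(\Phi,\rho)$ is the infimum of those $\Delta$ for which some level-$\alpha$ test $\phi\in\Phi$ satisfies $\E_{P^n}\phi_V\ge1-\beta$ for all $V\in\V$ and $P\in\M$ with $\rho(P,P_V)\ge\Delta$. Throughout,
$$\delta:=\sqrt d\;n^{-2/d}.$$

\subsection{Contributions}
\emph{(i)} We determine the six minimax separations, up to constants depending only on $\alpha$ and $\beta$ (Theorem~\ref{thm:main}). They hold for all $n$ and all $d\ge5$, except that the upper bound in the starred entry is proved for $d\ge10^4$.
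\begin{center}
\begin{tabular}{lcc}
\hline
Access to the null & $\rmean$ & $W_1$\\ \hline
complete & $n^{-1/2}$ & $\delta$\\
unnormalized density and score at the data & $\min\{\delta,\delta^2\}^{\,*}$ & $\delta$\\
score at the data & $\delta$ & $\delta$\\ \hline
\end{tabular}
\end{center}
For a score-based test, checking one coordinate of the mean is thus as hard as checking all Lipschitz functions at once. An error $\Delta$ requires $(\Theta(\sqrt d/\Delta))^{d/2}$ observations, against $\Theta(\Delta^{-2})$ for a known null.

\noindent\emph{(ii)} The lower bounds also hold for tests that may inspect the null on balls of radius of order $\delta$ around the data (Theorem~\ref{thm:lower}). The construction combines two classical ideas: the birthday argument of distribution testing \citep{Pa08} and the fooling functions of numerical integration \citep{HNUW14}. A hard-core point process makes them compatible with no loss in $d$.

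\noindent\emph{(iii)} The rate $\delta$ is attained by the statistic \eqref{eq:U} with a scale mixture of Gaussian kernels (Theorem~\ref{thm:ksd}). The level holds in finite samples, and no source or eigenvalue condition is needed. For a \emph{known} null on a bounded domain, the exponent $2/d$ of Wasserstein testing goes back to \citet{DNNR11} and \citet{DLW17}; see also \citet{LKP26}. What is new is that scores at the data suffice, with constants uniform in $d$. A test based on density values attains $\delta^2$ for the mean (Theorem~\ref{thm:dens}), so the score alone is strictly less informative.

\noindent\emph{(iv)} The cost remains superpolynomial when the data are standard Gaussian or strongly log-concave (Theorem~\ref{thm:regular}).

The proofs are in Section~\ref{sec:proofs}, and auxiliary lemmas are in Appendix~\ref{app}.

\section{Definitions \& notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the norm of $L^2(\R^d,dx)$, and $B(x,r)$ for an open ball. We put $Pf=\int f\,dP$. The density of $N(0,uI)$ is $\varphi_u$. The standard Gaussian measure and its density are both denoted by $\gamma$, and $V_\gamma(x)=|x|^2/2$. The vector $\xi\sim\gamma$ is independent of everything else, and $X'$ is an independent copy of $X$. We fix a smooth radial $\chi:\R^d\to[0,1]$, with a profile not depending on $d$, that equals $1$ on $B(0,\frac12)$ and vanishes outside $B(0,1)$.

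The letter $C$ denotes an absolute constant that may change from line to line. In particular, $C^d$ absorbs polynomial factors in $d$. The constants implicit in $\asymp$ and $\lesssim$ depend only on $\alpha$ and $\beta$. Symbols introduced in a proof are local to it.

A test is an \emph{$r$-local score test} if $\phi_V(x)=\phi_{V'}(x)$ whenever $\nabla V=\nabla V'$ on $\bigcup_iB(x_i,r)$. It is an \emph{$r$-local density test} if the same holds whenever $V=V'$ on that set. For every $r>0$ these classes contain $\Psc$ and $\Pde$, respectively. Such tests may use derivatives of all orders, and may run Markov chains from the observations for as long as the chains stay in the balls.

\section{Minimax separation under limited access to the null}
\begin{theorem}[Minimax separation]\label{thm:main}
For all $n\ge1$ and $d\ge5$,
$$\Delta^*(\Psc,\rmean)\asymp\delta,\qquad \Delta^*(\Pfu,\rmean)\asymp n^{-1/2},$$
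and $\Delta^*(\Phi,W_1)\asymp\delta$ for each $\Phi\in\{\Psc,\Pde,\Pfu\}$. If $d\ge10^4$, then also
$$\Delta^*(\Pde,\rmean)\asymp\min\{\delta,\delta^2\}.$$
\end{theorem}

The lower bounds hold in the following stronger form, which requires validity at a single null.

\begin{theorem}[Lower bounds]\label{thm:lower}
There is $c=c(\alpha,\beta)>0$ with the following property. Let $d\ge5$ and $n\ge1$, and let $\phi$ be a test with $\E_{\gamma^n}\phi_{V_\gamma}\le\alpha$. Then there is $P\in\M$ such that:
\begin{enumerate}
\item[(a)] $W_1(P,\gamma)\ge c\delta$ and $\E_{P^n}\phi_{V_\gamma}<1-\beta$;
\item[(b)] if $\phi$ is a $c\delta$-local score test, then for some $V\in\V$ we have $\rmean(P,P_V)\ge c\delta$ and $\E_{P^n}\phi_V<1-\beta$;
\item[(c)] if $\phi$ is a $c\delta$-local density test, then for some $V\in\V$ we have $\rmean(P,P_V)\ge c\min\{\delta,\delta^2\}$ and $\E_{P^n}\phi_V<1-\beta$.
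\end{enumerate}
\end{theorem}

\begin{remark}
(i) If $n\le2^d$, then $\delta\ge\sqrt d/4$. An error of order $\sqrt d$ standard deviations can then be missed, even if the test explores the null up to a distance of order $\sqrt d$ from each observation. In this regime the potentials in the proof have $j$th derivatives of size $O(d^{1-j/2})$ for each fixed $j\ge3$, so bounding more derivatives does not help.

(ii) The alternative $P$ resembles a generator that has memorized a large sample from $\gamma$. The potential $V$ imitates $V_\gamma$ near the memorized points and is tilted elsewhere.

(iii) What matters is where the null is evaluated. With $\mathrm{poly}(d,1/\Delta)$ adaptive score evaluations away from the data, Langevin Monte Carlo approximates $m(P_V)$ to within $\Delta$ \citep{DM19}, after which $O(\Delta^{-2})$ observations suffice. Declining to simulate from the null therefore turns a polynomial cost into an exponential one.
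\end{remark}

\subsection{An optimal KSD test}
For $0<s\le\frac12$ define the kernel
\begin{equation}\label{eq:k}
k(x,y):=\int_s^1(u/s)^{9/8}\,\varphi_{2u}(x-y)\,du,
\end{equation}
and let $K_V$ be its Stein kernel \eqref{eq:stein}. Let $D:=(\E_{P\times P}K_V(X,X'))^{1/2}$ be the corresponding KSD. The next result shows that $D$ controls both the Wasserstein distance and the fluctuations of its own estimator.

\begin{proposition}\label{prop}
For $d\ge5$, $0<s\le\frac12$, $V\in\V$ and $P\in\M$,
\begin{align}
W_1(P,P_V)&\le\sqrt s\,\big(5\sqrt d+C^dD^{9/10}\big),\label{eq:W1}\\
\big(\E_{P\times P}K_V(X,X')^2\big)^{1/2}&\le C^ds^{-d/4}(1+D).\label{eq:sig}
\end{align}
\end{proposition}

The factors $C^d$ will only change $s$ by a constant factor. The term $5\sqrt{sd}$, whose constant is free of $d$, determines the separation.

\begin{theorem}[Separation of the KSD test]\label{thm:ksd}
There is $M=M(\alpha,\beta)\ge1$ such that the following holds for all $d\ge5$. If $s:=M^2n^{-4/d}\le\frac12$, then the test that rejects when $U_n(K_V)>M^{-d/4}$ has level $\alpha$. Its power is at least $1-\beta$ for all $V\in\V$ and $P\in\M$ with $W_1(P,P_V)\ge6M\delta$.
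\end{theorem}

\subsection{Using the values of the density}
Let $w(x):=e^{V(x)-2|x|^2}$. Under the null, the measure $wP$ is proportional to $N(0,\frac14I)$, whatever $Z_V$ is. We test this proportionality. With $u_0:=2^{-11}$, define
\begin{equation}\label{eq:L}
L_V(x,y):=w(x)w(y)\int_s^{u_0}\Big(\frac us\Big)^{d/8}\big[\varphi_{2u}(x-y)-\varphi_{\frac14+2u}(x)-\varphi_{\frac14+2u}(y)+\varphi_{\frac12+2u}(0)\big]\frac{du}u .
\end{equation}

\begin{theorem}[Separation of the density test]\label{thm:dens}
There are an absolute constant $C_*$ and $M=M(\alpha,\beta)\ge1$ such that the following holds for all $d\ge10^4$. If $s:=M^2n^{-4/d}\le1/(4C_*d)$, then the test that rejects when $U_n(L_V)>M^{-d/4}$ has level $\alpha$. Its power is at least $1-\beta$ for all $V\in\V$ and $P\in\M$ with $\rmean(P,P_V)\ge5C_*M^2\delta^2$.
\end{theorem}

\section{Regular alternatives}
The alternatives in Theorem~\ref{thm:lower} are discrete. One might hope that the loss disappears when $P$ is as regular as the null. The next result shows that it does not.

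\begin{theorem}\label{thm:regular}
There is a sequence $\epsilon_d\to0$ such that the following holds for all large $d$ and all $n\le\exp(d^{1/3}/\log d)$.
\begin{enumerate}
\item[(a)] For every level-$\alpha$ test $\phi\in\Psc$ there is $V\in\V$ with $\sup_x\|\nabla^2V(x)-I\|\le\epsilon_d$ such that
$$\rmean(\gamma,P_V)\ge1\qquad\text{and}\qquad\E_{\gamma^n}\phi_V\le\alpha+\epsilon_d .$$
\item[(b)] For every level-$\alpha$, $1$-local density test $\phi$ there are $U,V\in\V$ such that
$$\rmean(P_U,P_V)\ge1\qquad\text{and}\qquad\E_{P_U^n}\phi_V\le\alpha+\epsilon_d .$$
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) rests on an invariance. Let $G$ be a stationary Gaussian field of unit variance and $a$ a slowly varying amplitude. Weighting by $e^{-aG-a^2/2}$ shifts the value of $G$ at the sampled point by $-a$, and leaves the law of its gradient unchanged. As a result, the scores of $V_\gamma+aG+a^2/2$ at its own samples look like the scores of $V_\gamma+aG$ at Gaussian samples. The missing term $a^2/2$ moves the mean. Gaussian fields, exponential tilting and smooth gates also appear in the hard potentials of \citet{ZS26}, who bound the query complexity of sampling.
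\end{remark}

\section{Discussion}
The cost of an unknown normalization depends on what the test must detect. In Wasserstein distance there is no cost, and a KSD test is optimal among all tests, in both $n$ and $d$. For a low-dimensional summary the cost is as large as the Wasserstein upper bound permits. In particular, every discrepancy lying between $\rmean$ and $W_1$ has separation $\delta$ for score-based tests. Examples are the Euclidean distance between the means and the max-sliced Wasserstein distance. Slicing or learning the test function therefore cannot remove the curse of dimensionality in the worst case.

The results have several limitations. They are worst-case statements over a nonparametric class of nulls, and a test that exploits a known form of $V$ may do much better. The thresholds in Theorems~\ref{thm:ksd} and~\ref{thm:dens} come from Chebyshev's inequality and are too conservative for practice. The restriction $d\ge10^4$ in Theorem~\ref{thm:dens} comes from the fixed window $e^{-2|x|^2}$, and we have not tried to optimize it. We do not prove that the exponent $1/3$ in Theorem~\ref{thm:regular} is sharp. It would be useful to identify structural conditions on $V$ under which scores at the data certify low-order moments with polynomially many observations.

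\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}
Put $\eta:=(1-\alpha-\beta)/20$. We use three constants in $(0,\frac17]$, chosen small in the following order: $c_2$ is absolute, $c_1$ depends on $\eta$, and $c_0$ depends on $\eta,c_1,c_2$. Let
$$r:=c_0\delta,\qquad\varrho:=c_1r\le\sqrt d,\qquad\theta:=(16er^2/d)^{d/2}\le(7c_0)^5n^{-2}.$$
Since $\vol B(0,R)\le(2\pi eR^2/d)^{d/2}$, we have
\begin{equation}\label{eq:theta}
\|\gamma\|_\infty\vol B(0,4r)\le\theta .
\end{equation}

\emph{Step 1: a random alternative.} Let $\Pi$ be a Poisson process on $\R^d$ with constant intensity $\lambda:=1/\vol B(0,2r)$. Let $A$ be the set of points of $\Pi$ with no other point of $\Pi$ within distance $2r$. This is Mat\'ern's hard-core process, and it has intensity $\lambda/e$. Define
$$\mu:=\frac e\lambda\sum_{z\in A}\gamma(z)\,\delta_z,\qquad Z:=\mu(\R^d),\qquad P_A:=\mu/Z,$$
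where $\delta_z$ is the point mass at $z$. Then $\E\,\mu f=\gamma f$. By the multivariate Mecke formula \citep[Theorem~4.4]{LP17}, the pair intensity of $A$ at $(z,z')$ equals $(\lambda/e)^2$ if $|z-z'|>4r$, and is at most $\lambda^2/e$ otherwise. With \eqref{eq:theta} this gives
\begin{equation}\label{eq:varmu}
\Var(\mu f)\le\frac e\lambda\int f^2\gamma^2\,dz+e\iint_{|z-z'|\le4r}|f(z)f(z')|\,d\gamma(z)\,d\gamma(z')\le6\theta\,\gamma(f^2).
\end{equation}

\emph{Step 2: samples from $P_A$ look Gaussian.} Let $E:=\{x\in(\R^d)^n:|x_i-x_j|>4r\text{ for }i\ne j\}$. By \eqref{eq:theta}, $\gamma^n(E^c)\le n^2\theta/2$. For $x\in E$ the balls $B(x_i,2r)$ are disjoint, so $\Pi$ misses all of them with probability $e^{-n}$. The Mecke formula therefore gives, for Borel $\psi\ge0$,
$$\E\int_E\psi\,dP_A^n=\int_E\psi(x)\,\E_x[Z^{-n}]\,d\gamma^n(x).$$
Here $\E_x$ refers to $\Pi$ with the points in these balls removed and the points $x_1,\dots,x_n$ added.

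We bound $\E_xZ$. The added points contribute at most $en\theta$. The other points within $4r$ of some $x_i$ contribute at most $en\theta$ in expectation. Each remaining point is isolated with probability $1/e$, so these contribute at most $1$ in expectation. By Jensen's inequality,
$$\E_x[Z^{-n}]\ge(1+2en\theta)^{-n}\ge1-2en^2\theta .$$
Taking $\psi=1-\phi_{V_\gamma}$ and $c_0$ small, we obtain
\begin{equation}\label{eq:avg}
\E\int\phi_{V_\gamma}\,dP_A^n\le\alpha+6n^2\theta\le\alpha+\eta .
\end{equation}

\emph{Step 3: choice of a realization.} Let $h:=c_2\varrho^2$, $L:=2\max\{1,\varrho\}$ and $\varrho_*:=\min\{\varrho,\varrho^2\}$. Define
$$w_0(t):=0,\qquad w_1(t):=c_2\varrho\,t,\qquad w_2(t):=h\sin(t/L),$$
and let $Q_j$ be the probability measure proportional to $e^{w_j(\xo)}\gamma(dx)$. Put $B_A:=\bigcup_{z\in A}B(z,\varrho)$, a disjoint union. Any fixed point lies in $B_A$ with probability at most $\lambda\vol B(0,\varrho)\le c_1^d$. By Markov's inequality and \eqref{eq:varmu}, the following seven bounds hold together with probability at least $1-7\eta$:
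\begin{gather*}
Q_j(B_A)\le c_1^d/\eta\quad(j=0,1,2),\\
|\mu f-\gamma f|\le\big(6\theta\,\gamma(f^2)/\eta\big)^{1/2}\quad\text{for }f\in\{1,\ \xo,\ (\xo)^2,\ e^{|x|^2/16}\}.
\end{gather*}
By \eqref{eq:avg}, we can fix a realization $A$ that satisfies these bounds and also
\begin{equation}\label{eq:pow}
\int\phi_{V_\gamma}\,dP_A^n\le\frac{\alpha+\eta}{1-7\eta}<1-\beta .
\end{equation}
Let $P:=P_A$. We have $\gamma(e^{|x|^2/16})=(8/7)^{d/2}$ and $\gamma(e^{|x|^2/8})=(4/3)^{d/2}$. Hence, for small $c_0$, $P\in\M$ and $|m(P)|\le C\eta^{-1/2}c_0^{5/2}/n$. Since $\min\{\delta,\delta^2\}\ge1/n$, we have $\varrho_*\ge c_1^2c_0^2/n$. So for small $c_0$,
\begin{equation}\label{eq:mP}
|m(P)|\le c_2\varrho_*/16 .
\end{equation}
The function $\operatorname{dist}(\cdot,A)$ is $1$-Lipschitz and vanishes $P$-almost surely. Thus $W_1(P,\gamma)\ge\varrho(1-Q_0(B_A))\ge\varrho/2$, which together with \eqref{eq:pow} proves (a).

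\emph{Step 4: the nulls.} Define
$$b_1(x):=\sum_{z\in A}\big(w_1(\xo)-w_1(z^{(1)})\big)\chi\Big(\frac{x-z}\varrho\Big),\qquad b_2(x):=\sum_{z\in A}w_2(\xo)\,\chi\Big(\frac{x-z}\varrho\Big),$$
and $V_j(x):=|x|^2/2-w_j(\xo)+b_j(x)-b_j(0)$ for $j=1,2$. The function $b_j$ vanishes outside $B_A$, and $|b_j|\le h$. Both $w_j$ and $b_j$ have first derivatives bounded by $Cc_2\varrho$ and second derivatives bounded by $Cc_2$. Hence $V_1,V_2\in\V$ for small $c_2$. Likewise $|w_j''|\le\frac12$, so $\Var_{Q_j}(X^{(1)})\le2$ by the inequality of \citet{BL76}.

On every ball $B(z,\varrho/2)$ with $z\in A$ we have $\nabla V_1=\nabla V_\gamma$ and $V_2=V_\gamma$. So if $c\delta\le\varrho/2$, then on $A^n$ we have $\phi_{V_1}=\phi_{V_\gamma}$ in case (b), and $\phi_{V_2}=\phi_{V_\gamma}$ in case (c). By \eqref{eq:pow} the power is less than $1-\beta$ in both cases.

It remains to bound the means. Clearly $m(Q_1)=c_2\varrho$. Integration by parts gives $m(Q_2)=(h/L)\,\E_{Q_2}\cos(X^{(1)}/L)$. In particular $\E_{Q_2}(X^{(1)})^2\le2+(h/L)^2$, and therefore
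$$m(Q_2)\ge\frac hL\Big(1-\frac{2+(h/L)^2}{2L^2}\Big)\ge\frac h{2L}=\frac{c_2\varrho_*}4 .$$
Finally, $P_{V_j}$ is proportional to $e^{-b_j}Q_j$. Since $h\le d/2$ and $h\le c_2\varrho_*\sqrt d$, the Cauchy--Schwarz inequality gives
\begin{align*}
|m(P_{V_j})-m(Q_j)|&=\frac{|\operatorname{Cov}_{Q_j}(X^{(1)},e^{-b_j}-1)|}{Q_j(e^{-b_j})}\le\sqrt2\,he^{2h}Q_j(B_A)^{1/2}\\
&\le c_2\varrho_*\sqrt{2d}\,e^d\,(c_1^d/\eta)^{1/2}\le\frac{c_2\varrho_*}8
\end{align*}
for small $c_1$. With \eqref{eq:mP} we get $\rmean(P,P_{V_1})\ge c_2\varrho/2$ and $\rmean(P,P_{V_2})\ge c_2\varrho_*/16$. This proves (b) and (c).\qed

\subsection{Proof of Proposition~\ref{prop}}
For $0<u\le1$ define the feature $\psi_u(x)\in L^2(\R^d;\R^d)$ by
$$\psi_u(x)(y):=\nabla V(x)\,\varphi_u(y-x)+(\nabla\varphi_u)(y-x).$$
Put $K_u(x,x'):=\langle\psi_u(x),\psi_u(x')\rangle$, $R_u:=\E_P\psi_u(X)$, $D_u:=\|R_u\|_2$ and $p_u:=P*\varphi_u$. Then $K_u$ is the Stein kernel of $\varphi_{2u}(x-x')$, so
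\begin{equation}\label{eq:mix}
K_V=\int_s^1(u/s)^{9/8}K_u\,du,\qquad D^2=\int_s^1(u/s)^{9/8}D_u^2\,du .
\end{equation}
Moreover $R_u=\nabla p_u+(\nabla V\,P)*\varphi_u$, which vanishes when $P=P_V$.

\medskip\noindent\emph{Proof of \eqref{eq:W1}.} Let $f$ be smooth and $1$-Lipschitz, let $F$ be the vector field of Lemma~\ref{lem:stein}, and put $J(u):=\int F\cdot R_u\,dy$. With $Y:=X+\sqrt s\,\xi$, integration by parts gives
$$J(s)=\E[\nabla V(X)\cdot F(Y)-\dv F(Y)]=\E f(Y)-P_Vf+\E[(\nabla V(X)-\nabla V(Y))\cdot F(Y)].$$
Since $|F|\le2$, $\nabla V$ is $2$-Lipschitz and $\E|Y-X|\le\sqrt{sd}$, we obtain
\begin{equation}\label{eq:bias}
|Pf-P_Vf-J(s)|\le5\sqrt{sd}.
\end{equation}

Each $\psi_u(x)$ solves the heat equation and has Gaussian tails, so $J'(u)=\frac12\int\Delta F\cdot R_u\,dy$. Averaging the identity $J(s)=J(u)-\int_s^uJ'$ over $u\in[s,1]$, and using Lemma~\ref{lem:stein},
$$|J(s)|\le\int_s^1\big(2|J(u)|+|J'(u)|\big)du\le C\int_s^1\!\int(\sqrt d+|y|)\,|R_u(y)|\,dy\,du .$$
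By the definition of $\M$,
$$\int e^{|y|^2/64}|R_u(y)|\,dy\le\E\Big[e^{(|X|^2+|\xi|^2)/32}\big(|\nabla V(X)|+|\xi|u^{-1/2}\big)\Big]\le C^du^{-1/2}.$$
Lemma~\ref{lem:interp} with $\theta=9/10$ and $\omega_1=e^{|y|^2/64}$ then gives
$$\int(\sqrt d+|y|)\,|R_u(y)|\,dy\le C^dD_u^{9/10}u^{-1/20}.$$
By H\"older's inequality with exponents $20/9$ and $20/11$, and \eqref{eq:mix},
$$\int_s^1D_u^{9/10}u^{-1/20}du\le D^{9/10}\Big(s^{-1/11}\int_s^\infty(u/s)^{-89/88}du\Big)^{11/20}\le C\sqrt s\,D^{9/10}.$$
Hence $|J(s)|\le C^d\sqrt s\,D^{9/10}$. Combining this with \eqref{eq:bias} and taking the supremum over $f$ proves \eqref{eq:W1}.

\medskip\noindent\emph{Proof of \eqref{eq:sig}.} Let $S_u:=\{x:|x|^2\le du^{-1/2}\}$. Using $1+|x|^2\le32e^{|x|^2/32}$, we get
$$\E\big[(1+|X|^2)\mathbf 1\{X\notin S_u\}\big]\le C^de^{-d/(32\sqrt u)}\le C^du^{d/2}.$$
Since $\varphi_{2u}\le u^{-d/2}$, it follows that
\begin{equation}\label{eq:trunc}
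\E\big[(1+|X|^2)(1+|X'|^2)\,\varphi_{2u}(X-X')\,\mathbf 1\{(X,X')\notin S_u^2\}\big]\le C^d .
\end{equation}
Note also that $\E\varphi_{2u}(X-X')=\|p_u\|_2^2$.

We first bound $\|p_u\|_2$ in terms of $D$. On $S_u$ we have $|\nabla V|\le3\sqrt d\,u^{-1/4}$. By \eqref{eq:trunc},
$$\|(\nabla V\,P)*\varphi_u\|_2^2=\E[\nabla V(X)\cdot\nabla V(X')\,\varphi_{2u}(X-X')]\le9du^{-1/2}\|p_u\|_2^2+C^d .$$
Consequently,
$$-\frac d{du}\|p_u\|_2^2=\|\nabla p_u\|_2^2\le2D_u^2+18du^{-1/2}\|p_u\|_2^2+C^d .$$
We have $\|p_1\|_2\le1$ and $\int_s^1D_u^2\,du\le D^2$. Gr\"onwall's inequality, applied backwards from $u=1$, gives
\begin{equation}\label{eq:self}
\|p_u\|_2^2\le e^{36d}(1+2D^2+C^d)\le C^d(1+D^2),\qquad s\le u\le1 .
\end{equation}

Next, $|\psi_u(x)(y)|\le C^d(u^{-1/2}+|x|)\,\varphi_{2u}(y-x)$ and $\varphi_{4u}^2\le u^{-d/2}\varphi_{2u}$. Therefore
$$K_u(x,x')^2\le C^du^{-d/2}(u^{-1/2}+|x|)^2(u^{-1/2}+|x'|)^2\,\varphi_{2u}(x-x').$$
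The factor $(u^{-1/2}+|x|)^2$ is at most $4d/u$ on $S_u$, and at most $2(1+|x|^2)/u$ everywhere. By \eqref{eq:trunc} and \eqref{eq:self},
$$\E K_u(X,X')^2\le C^du^{-2-d/2}(1+\|p_u\|_2^2)\le C^du^{-2-d/2}(1+D^2).$$
Minkowski's inequality in \eqref{eq:mix} now proves \eqref{eq:sig}, because $\int_s^1(u/s)^{9/8}u^{-1-d/4}du\le8s^{-d/4}$ for $d\ge5$.\qed

\subsection{Proof of Theorem~\ref{thm:ksd}}
By \eqref{eq:mix}, $K_V$ is an inner product of features in a Hilbert space. We have $s^{-d/4}=nM^{-d/2}$. So by \eqref{eq:sig}, the hypothesis of Lemma~\ref{lem:U} holds for every $P\in\M$ with $t=M^{-d/4}$ and $\zeta=(CM^{-1/4})^d$. Choose $M$ so large that $96\zeta\le\min\{\alpha,\beta\}$ for all $d$.

Under the null, $P_V\in\M$ and $D=0$, so the test has level $\alpha$. If $W_1(P,P_V)\ge6M\delta=6\sqrt{sd}$, then \eqref{eq:W1} gives $D\ge C^{-d}$. For large $M$ this implies $D^2\ge2t$, and the power is at least $1-\beta$.\qed

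\subsection{Proof of Theorem~\ref{thm:dens}}
Write $w=e^{-H}$ with $H(x):=2|x|^2-V(x)$. From the definition of $\V$,
$$0\preceq\nabla^2H\preceq4I,\qquad|\nabla H(x)|\le\sqrt d+4|x|,\qquad-d/4\le H(x)\le d+2|x|^2 .$$
We will take $C_*\ge1$, so that $sd\le\frac14$ and $s\le u_0/2$. Put
$$\lambda:=Pw/P_Vw,\qquad\nu:=w(P-\lambda P_V)=wP-(Pw)\,\varphi_{1/4}\,dx .$$
The feature $\psi_u(x):=w(x)\big(\varphi_u(\cdot-x)-\varphi_{1/4+u}\big)\in L^2(\R^d)$ has mean $\nu_u:=\nu*\varphi_u$ under $P$. Let $L_u(x,y):=\langle\psi_u(x),\psi_u(y)\rangle$ and $D_u:=\|\nu_u\|_2$. Then
$$L_V=\int_s^{u_0}(u/s)^{d/8}L_u\,\frac{du}u,\qquad D^2:=\E L_V(X,X')=\int_s^{u_0}(u/s)^{d/8}D_u^2\,\frac{du}u,$$
and $D=0$ under the null.

\emph{Step 1: fluctuations.} Since $w\le e^{d/4}$, and $\varphi_v\le1$ for $v\ge\frac14$,
$$\E L_u(X,X')^2\le C^d\big(u^{-d/2}\|(wP)*\varphi_u\|_2^2+1\big)\le C^du^{-d/2}(1+D_u^2).$$
By the Minkowski and Cauchy--Schwarz inequalities,
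$$(\E L_V(X,X')^2)^{1/2}\le C^ds^{-d/4}\int_s^{u_0}(u/s)^{-d/8}(1+D_u)\frac{du}u\le C^ds^{-d/4}(1+D).$$
As in the previous proof, Lemma~\ref{lem:U} shows that for large $M$ the test has level $\alpha$, and has power at least $1-\beta$ whenever $D^2\ge2M^{-d/4}$. It remains to prove that
\begin{equation}\label{eq:goal}
D^2<2M^{-d/4}\quad\Longrightarrow\quad\rmean(P,P_V)\le4C_*sd=4C_*M^2\delta^2 .
\end{equation}

\emph{Step 2: a weighted bound.} Let $Q\in\M$, $X\sim Q$, $u\le u_0$ and $Y:=X+\sqrt u\,\xi$. Then $H(Y)-H(X)\le\sqrt u\,\nabla H(X)\cdot\xi+2u|\xi|^2$. A Gaussian integration followed by Jensen's inequality gives
$$\E e^{2(H(Y)-H(X))}\le(1-8u)^{-d/2}\,\E e^{2u|\nabla H(X)|^2/(1-8u)}\le\E e^{16ud+128u|X|^2}\le e^{Cud}.$$
Hence, for any $\Psi\ge0$,
\begin{equation}\label{eq:key}
\int\Psi e^H\,\big((wQ)*\varphi_u\big)\,dy=\E\big[\Psi(Y)e^{H(Y)-H(X)}\big]\le e^{Cud}\big(\E\Psi(Y)^2\big)^{1/2}.
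\end{equation}
We apply this with $Q=P$ and $Q=P_V$, using $|\nu|\le wP+\lambda\,wP_V$.

\emph{Step 3: small scales.} Let $f$ be either the constant $1$ or $\xo-m(P_V)$, and put $g:=fe^H$. Then
$$|g|+|\Delta g|\le\Psi_fe^H,\qquad\Psi_f(y):=C(d+|y|^2)(1+|f(y)|).$$
Define $I(u):=\int g\,\nu_u\,dy$ for $0<u\le u_0$, and $I(0):=\int g\,d\nu=Pf-\lambda P_Vf$. The function $g$ and its first two derivatives grow at most like a polynomial times $e^{2|y|^2}$, and $u_0<\frac14$. So $g*\varphi_u$ solves the heat equation on $[0,u_0]$. By Fubini's theorem, justified by \eqref{eq:key},
$$I(u)=I(0)+\frac12\int_0^u\!\int\Delta g\,\nu_v\,dy\,dv .$$

We claim that $\E\Psi_f(Y)^2\le Cd^2(1+(Qf)^2)$. On the event $\{|Y|^2\le C'd\}$ this follows from $\E f(Y)^2\le3+(Qf)^2$. On its complement we use $\Psi_f^2\le C(d+|Y|^2)^3$ and $\E e^{|Y|^2/64}\le e^{2d}$, which give a contribution of at most $C$ once $C'$ is a large absolute constant. Since $sd\le1$ and $|P_Vf|\le1$, \eqref{eq:key} yields
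\begin{equation}\label{eq:small}
|I(s)-I(0)|\le Csd\,(1+|Pf|+\lambda).
\end{equation}

\emph{Step 4: large scales.} Let $\omega_1:=e^{H+|y|^2/128}$ and $\theta:=1/300$. By \eqref{eq:key}, $\int\omega_1|\nu_u|\,dy\le C^d(1+\lambda)$. Since $2\theta<(1-\theta)/128$, we have $\Psi_fe^H\le C^d\omega_1^{1-\theta}e^{-\kappa|y|^2}$ for an absolute $\kappa>0$. Lemma~\ref{lem:interp} gives
$$|I(u)|+|I'(u)|\le C^d(1+\lambda)D_u^\theta .$$
For $d\ge10^4$ we have $d\theta/16\ge2$. By H\"older's inequality,
$$\int_s^{u_0}D_u^\theta\,du\le D^\theta\Big(\int_s^\infty\big(u\,(u/s)^{-d\theta/16}\big)^{2/(2-\theta)}\frac{du}u\Big)^{1-\theta/2}\le sD^\theta .$$
Averaging $I(s)=I(u)-\int_s^uI'$ over $u\in[s,u_0]$, we get $|I(s)|\le C^d(1+\lambda)sD^\theta$. If $D^2<2M^{-d/4}$ and $M$ is large, this is at most $(1+\lambda)s$. Together with \eqref{eq:small}, there is then an absolute constant $C_*\ge1$ such that
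$$|Pf-\lambda P_Vf|\le C_*sd\,(1+|Pf|+\lambda).$$
Recall that $C_*sd\le\frac14$. Taking $f=1$ gives $\lambda\le2$. Taking $f=\xo-m(P_V)$, for which $P_Vf=0$, then gives $|Pf|\le4C_*sd$. This is \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
The separation decreases when $\Phi$ is enlarged, and $\Delta^*(\Phi,\rmean)\le\Delta^*(\Phi,W_1)$.

If $M^2n^{-4/d}\le\frac12$, Theorem~\ref{thm:ksd} gives $\Delta^*(\Psc,W_1)\le6M\delta$. Otherwise $17M\delta>12\sqrt d$, which exceeds the $W_1$-diameter of $\M$ by Lemma~\ref{lem:basic}. In both cases $\Delta^*(\Psc,W_1)\lesssim\delta$. Parts (a) and (b) of Theorem~\ref{thm:lower} give all the matching lower bounds of order $\delta$.

For $\Pde$ and $\rmean$, the lower bound is Theorem~\ref{thm:lower}(c). The upper bound is Theorem~\ref{thm:dens} if $4C_*M^2\delta^2\le1$. Otherwise $\delta\asymp\min\{\delta,\delta^2\}$, and the bound for $\Psc$ applies.

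For $\Pfu$ and $\rmean$, reject when $|n^{-1}\sum_iX_i^{(1)}-m(P_V)|>\sqrt{2/(\alpha n)}$. Chebyshev's inequality gives level $\alpha$ and a separation $\lesssim n^{-1/2}$. Conversely, let $P\in\M$ be the shift of $\gamma$ by $(1-\alpha-\beta)/\sqrt n$ in the first coordinate. By Pinsker's inequality, $P^n$ and $\gamma^n$ are within total variation distance $(1-\alpha-\beta)/2$. So no level-$\alpha$ test of $\gamma$ has power $1-\beta$ against $P$.\qed

\subsection{Proof of Theorem~\ref{thm:regular}}
All limits are as $d\to\infty$, uniformly in $n$ and in the test, and $c$ denotes an absolute positive constant. Put
$$\ell:=d^{1/3}(\log d)^{2/5},\qquad\tau:=d/\ell^2=d^{1/3}(\log d)^{-4/5},\qquad\epsilon:=(\log d)^{-1/20}.$$
Then $\log(nd)=o(\tau)$, $\tau=o(\ell)$ and $\ell^2=o(d)$.

Let $G$ be the smooth centred Gaussian field on $\R^d$ with covariance $\kappa(x,y)=e^{-|x-y|^2/(2\ell^2)}$. Let $\chi_d(x):=\chi(x/(3\sqrt d))$ and $w(t):=64\sin(t/16)$. Let $\zeta:\R\to[0,1]$ be a fixed smooth function that vanishes on $(-\infty,-\frac14]$ and equals $1$ on $[-\frac18,\infty)$. Define the amplitude
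$$a(x):=\sqrt\ell\,\chi_d(x)\big(2+\sin(\xo/\ell)\big),$$
so that $0\le a\le3\sqrt\ell$ and $\|\nabla^ja\|\le C\ell^{1/2-j}$ for $j=1,2$. We use three random potentials, each normalized by subtracting its value at the origin:
$$V_0:=V_\gamma+aG+\tfrac12a^2,\qquad V_1:=V_\gamma+aG,\qquad V_2:=V_\gamma-w(\xo)\,\chi_d\,\zeta(G/\sqrt\ell).$$

\emph{Step 1: the potentials lie in $\V$.} The field $G_0:=G(\ell\,\cdot)$ has spectral measure $\gamma$. For $j\le2$, consider the process $\partial_v^jG_0(x)$ indexed by $|x|\le3\sqrt d$ and $|v|=1$. Its variance is at most $3$, and its $L^2$-increments are at most $C(|x-x'|+|v-v'|)$. Its index set therefore has covering numbers at most $(C\sqrt d/t)^{2d}$ at scale $t\le4$. By Dudley's inequality \citep[Theorem~8.1.3]{Ve18},
$$\E\sup_{|x|\le3\sqrt d}\|\nabla^jG(x)\|\le C\sqrt{d\log d}\;\ell^{-j}=C\epsilon^2\ell^{3/2-j}.$$
So the event
$$\mathcal G:=\big\{\|\nabla^jG\|\le\epsilon\,\ell^{3/2-j}\text{ on }B(0,3\sqrt d)\text{ for }j=0,1,2\big\}$$
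has probability $1-o(1)$. On $\mathcal G$ we have $\|\nabla^j(aG)\|\le C\epsilon\,\ell^{2-j}$ everywhere for $j=0,1,2$. Also $\|\nabla^j(a^2)\|\le C\ell^{1-j}$, and the first two derivatives of $\zeta(G/\sqrt\ell)$ are $O(\epsilon)$ on $B(0,3\sqrt d)$. Since $|w''|\le\frac14$, on $\mathcal G$ the Hessians of $V_0$ and $V_1$ are $I+o(1)$, and that of $V_2$ is within $\frac14+o(1)$ of $I$. The three gradients at the origin are $o(\sqrt d)$. Thus $V_0,V_1,V_2\in\V$ on $\mathcal G$ for large $d$.

\emph{Step 2: the means.} Let $\Lambda:=e^{-aG-a^2/2}$. Then $\E\Lambda(x)=1$ and $\E\Lambda(x)\Lambda(y)=e^{a(x)a(y)\kappa(x,y)}$. If $|x-y|^2\ge d$, then $\kappa(x,y)\le e^{-\tau/2}$. The remaining pairs have $\gamma^2$-measure at most $e^{-cd}$. Hence, for $f\in L^2(\gamma)$,
\begin{equation}\label{eq:fl}
\E\,\gamma(f\Lambda)=\gamma f,\qquad\Var\gamma(f\Lambda)\le18\ell e^{-\tau/2}(\gamma|f|)^2+e^{9\ell-cd/2}\gamma(f^2).
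\end{equation}
In particular $Z:=\gamma\Lambda$ has variance at most $e^{-\tau/3}$, so $Z^n\to1$ in probability. Since $P_{V_0}=\Lambda\gamma/Z$, \eqref{eq:fl} also gives $m(P_{V_0})\to0$ in probability.

Next, $P_{V_1}$ is proportional to $q\Lambda\gamma$, where $q:=e^{a^2/2-2\ell}\le e^{5\ell/2}$. On $B(0,\frac32\sqrt d)$, whose complement has $\gamma$-measure at most $e^{-cd}$,
$$q=\exp\big(2\ell\sin(\xo/\ell)+\tfrac\ell2\sin^2(\xo/\ell)\big).$$
This function of $\xo$ is bounded by $e^{5|\xo|/2}$ and converges to $e^{2\xo}$. By dominated convergence, $\gamma q\to e^2$, $\gamma(q\xo)\to2e^2$ and $\gamma|q\xo|=O(1)$. By \eqref{eq:fl}, $m(P_{V_1})\to2$ in probability.

Finally, $\E\,\gamma\{\chi_d\,\zeta(G/\sqrt\ell)\ne1\}\to0$ and $w$ is bounded. So $m(P_{V_2})\to m(Q)$ in probability, where $Q\propto e^{w(\xo)}\gamma$. Integration by parts gives $m(Q)=4\,\E_Q\cos(X^{(1)}/16)$. Hence $\E_Q(X^{(1)})^2\le2+16$, and $m(Q)\ge4(1-18/512)>3$.

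Let $\mathcal G'\subset\mathcal G$ be an event of probability $1-o(1)$ on which
$$Z^{-n}\le1+o(1),\qquad|m(P_{V_0})|\le1,\qquad m(P_{V_1})\ge1,\qquad m(P_{V_2})\ge2 .$$

\emph{Step 3: a change of measure.} For $x\in(\R^d)^n$ define vectors in $\R^{n(d+1)}$ by
$$Y:=\big(G(x_i),\ell\nabla G(x_i)\big)_{i\le n},\qquad b:=\big(a(x_i),0\big)_{i\le n}.$$
We claim that, uniformly over Borel $\psi$ with values in $[0,1]$,
\begin{equation}\label{eq:cm}
\E\int\psi(x,Y+b)\,dP_{V_0}^n(x)=\E\int\psi(x,Y)\,d\gamma^n(x)+o(1).
\end{equation}
It suffices to prove the inequality ``$\le$'', since it can then be applied to $1-\psi$.

Let $E:=\{x:|x_i-x_j|^2\ge d\text{ for }i\ne j\}$. On $\mathcal G$ we have $|\log\Lambda|=o(d)$, so $P_{V_0}^n(E^c)\le n^2e^{o(d)-cd}=o(1)$. Also $\prod_i\Lambda(x_i)=e^{-b\cdot Y-|b|^2/2}$. Restricting to $\mathcal G'$, we see that the left side of \eqref{eq:cm} is at most
\begin{equation}\label{eq:cm2}
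o(1)+(1+o(1))\int_E\E\big[\psi(x,Y+b)\,e^{-b\cdot Y-|b|^2/2}\big]\,d\gamma^n(x).
\end{equation}
Fix $x\in E$. Then $Y\sim N(0,\Sigma)$, where the $n$ diagonal blocks of $\Sigma$ are identity matrices. Differentiating $\kappa$ shows that every entry outside these blocks is at most $(1+\tau)e^{-\tau/2}$ in absolute value. For large $d$ it follows that
$$\|\Sigma-I\|\le n(d+1)(1+\tau)e^{-\tau/2}\le e^{-\tau/3},\qquad|b|^2\le9n\ell\le e^{\tau/12}.$$
By the Gaussian shift formula,
$$\E\big[\psi(x,Y+b)\,e^{-b\cdot Y-|b|^2/2}\big]=e^{b^\top(\Sigma-I)b/2}\;\E\,\psi\big(x,Y+(I-\Sigma)b\big).$$
The prefactor is $1+o(1)$. The shift changes the law of $Y$ by at most $|\Sigma^{-1/2}(I-\Sigma)b|=o(1)$ in total variation. Substituting into \eqref{eq:cm2} proves the claim.

\emph{Step 4: proof of (a).} For $z\in\R^d$ and $(g,v)\in\R\times\R^d$, let $\Gamma(z,(g,v)):=z+a(z)v/\ell+g\nabla a(z)$. This map is deterministic, and
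$$\nabla V_1(x_i)=\Gamma(x_i,Y_i),\qquad\nabla V_0(x_i)=\Gamma(x_i,Y_i+b_i).$$
Let $T$ be the map defining $\phi$, and apply \eqref{eq:cm} to $\psi(x,y):=T\big((x_i,\Gamma(x_i,y_i))_{i\le n}\big)$. Since $V_0\in\V$ on $\mathcal G'$,
$$\E\big[\mathbf 1_{\mathcal G'}\,\E_{\gamma^n}\phi_{V_1}\big]\le\E\big[\mathbf 1_{\mathcal G'}\,\E_{P_{V_0}^n}\phi_{V_0}\big]+o(1)\le\alpha+o(1).$$
So some realization in $\mathcal G'$ has $\E_{\gamma^n}\phi_{V_1}\le\alpha+o(1)$. Take $V=V_1$.

\emph{Step 5: proof of (b).} Let $N$ be the set of $x\in(\R^d)^n$ such that, for some $i$, either $|x_i|\ge\frac32\sqrt d$ or $G(x_i)+a(x_i)>\sqrt\ell/2$. Two applications of \eqref{eq:cm} give
$$\E\,P_{V_0}^n(N)\le n(e^{-cd}+e^{-\ell/8})+o(1)=o(1),\qquad\E\,\E_{P_{V_0}^n}\phi_{V_\gamma}\le\alpha+o(1).$$
Fix a realization in $\mathcal G'$ with $\E_{P_{V_0}^n}\phi_{V_\gamma}+P_{V_0}^n(N)\le\alpha+o(1)$. If $x\notin N$, then $a(x_i)\ge\sqrt\ell$, and so $G(x_i)\le-\sqrt\ell/2$ for all $i$. Since $|\nabla G|\le\epsilon\sqrt\ell$, we get $G\le-\sqrt\ell/4$ on each ball $B(x_i,1)$. Hence $V_2=V_\gamma$ on these balls, and $\phi_{V_2}(x)=\phi_{V_\gamma}(x)$. Therefore $\E_{P_{V_0}^n}\phi_{V_2}\le\alpha+o(1)$. Take $U=V_0$ and $V=V_2$.\qed

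\appendix
\section{Technical results}\label{app}

\begin{lemma}\label{lem:basic}
If $V\in\V$, then $|\nabla V(x)|\le\sqrt d+2|x|$ and $P_V\in\M$. If $X\sim P\in\M$, then $\E|X|^2\le32d$, and $\E e^{|X+\sqrt u\,\xi|^2/64}\le e^{2d}$ for $0\le u\le1$. The $W_1$-diameter of $\M$ is less than $12\sqrt d$.
\end{lemma}
\begin{proof}
The gradient bound is immediate. The minimizer $x^*$ of $V$ satisfies $|x^*|\le2\sqrt d$, and $\frac14|x-x^*|^2\le V(x)-V(x^*)\le|x-x^*|^2$. So the density of $P_V$ is at most $\pi^{-d/2}e^{-|x-x^*|^2/4}$. Since $|x|^2/16\le|x-x^*|^2/8+d/2$, we get $\E_{P_V}e^{|X|^2/16}\le(8e)^{d/2}\le e^{2d}$. The Brascamp--Lieb inequality states that $\nabla^2V\succeq\frac12I$ implies $\Var_{P_V}f\le2\,\E_{P_V}|\nabla f|^2$, and this gives the variance bound. The remaining claims follow from Jensen's inequality, the bound $|X+\sqrt u\,\xi|^2\le2|X|^2+2|\xi|^2$, and $2\sqrt{32}<12$.
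\end{proof}

The next lemma is a Stein factor bound in the spirit of \citet{MG16}. It uses only two derivatives of $V$.

\begin{lemma}\label{lem:stein}
Let $V\in\V$ and let $f$ be smooth and $1$-Lipschitz. There is a smooth $F:\R^d\to\R^d$ with
$$\nabla V\cdot F-\dv F=f-P_Vf,\qquad|F|\le2,\qquad\|\nabla F\|\le9,\qquad|\Delta F(x)|\le C(\sqrt d+|x|).$$
\end{lemma}
\begin{proof}
Let $(T_t)$ be the Markov semigroup generated by $\mathcal L=\Delta-\nabla V\cdot\nabla$. Synchronous coupling shows that $T_tf$ is $e^{-t/2}$-Lipschitz. Hence $h:=\int_0^\infty(T_tf-P_Vf)\,dt$ converges locally uniformly and is $2$-Lipschitz. It solves $-\mathcal Lh=f-P_Vf$, so it is smooth by elliptic regularity. Put $F:=\nabla h$.

Fix a unit vector $v$ and let $g:=\partial_vh$, so that $|g|\le2$. Differentiating the equation gives $\mathcal Lg=v^\top\nabla^2V\,\nabla h-\partial_vf$, and thus $|\mathcal Lg|\le5$. Since $g$ and $\mathcal Lg$ are bounded, It\^o's formula yields
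$$g=\int_0^\infty e^{-t}\,T_t(g-\mathcal Lg)\,dt .$$
For convex $V$, the reverse Poincar\'e inequality \citep[Theorem~4.7.2]{BGL14} gives $|\nabla T_t\psi|\le\|\psi\|_\infty/\sqrt{2t}$ for bounded $\psi$. Therefore $|\nabla g|\le7\sqrt{\pi/2}\le9$. Finally,
$$|v\cdot\Delta F|=|\mathcal Lg+\nabla V\cdot\nabla g|\le5+9|\nabla V|.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:interp}
Let $0<\theta<1$ and $\kappa>0$. Let $\omega_0,\omega_1\ge0$ satisfy $\omega_0\le A\,\omega_1^{1-\theta}e^{-\kappa|y|^2}$. Then every scalar or vector-valued function $g$ on $\R^d$ satisfies
$$\int\omega_0|g|\,dy\le A\Big(\frac{\pi\theta}{2\kappa}\Big)^{d\theta/4}\|g\|_2^\theta\Big(\int\omega_1|g|\,dy\Big)^{1-\theta}.$$
\end{lemma}
\begin{proof}
Apply H\"older's inequality to the product $|g|^\theta\cdot(\omega_1|g|)^{1-\theta}\cdot e^{-\kappa|y|^2}$, with exponents $2/\theta$, $1/(1-\theta)$ and $2/\theta$.
\end{proof}

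\begin{lemma}\label{lem:U}
Let $n\ge2$ and $K(x,y)=\langle\psi(x),\psi(y)\rangle$, where $\psi$ takes values in a separable Hilbert space and $\E\|\psi(X)\|^2<\infty$. Put $D:=\|\E\psi(X)\|$ and $\sigma^2:=\E K(X,X')^2$. Suppose that $\sigma/n\le\zeta t(1+D)$ for some $t,\zeta\in(0,1]$. If $D=0$, then $\Prob(U_n(K)>t)\le4\zeta^2$. If $D^2\ge2t$, then $\Prob(U_n(K)\le t)\le96\zeta$.
\end{lemma}
\begin{proof}
We have $\E U_n(K)=D^2$. The operator $\E[\psi(X)\otimes\psi(X)]$ has Hilbert--Schmidt norm $\sigma$, so $\E\langle\psi(X),\E\psi(X')\rangle^2\le\sigma D^2$. Hoeffding's variance formula gives
$$\Var U_n(K)\le\frac{4\sigma D^2}n+\frac{4\sigma^2}{n^2}.$$
The first claim now follows from Chebyshev's inequality. If $D^2\ge2t$, then $q:=\sigma/(nD^2)\le\zeta(\frac12+\sqrt{t/2})\le2\zeta$. Hence
$$\Prob(U_n(K)\le t)\le\frac{4\Var U_n(K)}{D^4}\le16(q+q^2)\le96\zeta .\qedhere$$
\end{proof}

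\end{document}
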